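\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the Berger type normal holonomy theorem]{A short proof of the Berger type normal holonomy theorem for complex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C29; Secondary 53C40, 53C35}
\keywords{Normal holonomy, complex submanifold, relative nullity, highest weight orbit, Hermitian symmetric space}

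\begin{abstract}
Console, Di Scala and Olmos showed that the full complete complex submanifolds of $\C P^n$ with non-transitive normal holonomy are the complex orbits associated with irreducible Hermitian symmetric spaces of rank at least $3$. We give a short proof of this theorem and of its companion for $\C^n$. The normal curvature and its first covariant derivative take values in the holonomy algebra. Evaluating them on highest weight vectors shows, by linear algebra at one point, that the covariant derivative of the second fundamental form vanishes on the orthogonal complement of the nullity. Holonomy tubes, isoparametric submanifolds and classification results are not used.
\end{abstract}

\maketitle

By a theorem of Berger \cite{B}, an irreducible Riemannian manifold is locally symmetric as soon as its holonomy group fails to be transitive on the unit sphere.

\smallskip

For a submanifold one can ask the same question about the \textit{normal holonomy group}, that is, the holonomy group of the normal connection. The structure of this group was determined by Olmos \cite{O} in real space forms, and was studied by Alekseevsky and Di Scala \cite{AD} for complex submanifolds. Console and Di Scala \cite{CD} conjectured that a full complete complex submanifold of $\C P^n$ with non-transitive normal holonomy has parallel second fundamental form. Together with Olmos they then proved the following two theorems \cite{CDO}.

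\begin{theorem}\label{cp}
For a full complete complex submanifold $M\subset \C P^n$ of codimension $k$, the following conditions are equivalent.
\begin{enumerate}
\item The normal holonomy group of $M$ is not transitive on the unit normal sphere (equivalently, it is not $U(k)$).
\item There is an irreducible Hermitian symmetric space of rank at least $3$ such that $M$ is the complex orbit of its projectivized isotropy representation.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{cn}
If $M\subset\C^n$ is a full, irreducible and complete immersed complex submanifold of codimension $k$, then its normal holonomy group is $U(k)$.
\end{theorem}

The proof in \cite{CDO} passes to holonomy tubes, focalizes them in Lorentz space, constructs a foliation with isoparametric leaves, and applies the Normal Holonomy Theorem \cite{O}, Thorbergsson's theorem \cite{Th} and Simons' theorem \cite{S}. Later, Di Scala and Vittone \cite{DV} treated non-complete submanifolds, and Casta\~neda-Montoya and Olmos \cite{CO} carried the tube method over to complex hyperbolic space.

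\medskip

The proof given here needs none of these tools. Let $\alpha$ be the second fundamental form of a complex submanifold of $\C^n$. The Ricci equation and its first derivative say that certain operators built from $\alpha$ and $\nabla\alpha$ belong to the complexified holonomy algebra $\g$. If the holonomy is irreducible and not transitive, its highest weight orbit is a non-linear projective manifold, and so has no nullity. This restricts the elements of $\g$ so strongly that $\nabla\alpha$ must vanish on the orthogonal complement of the nullity of $\alpha$ (Theorem~\ref{key}). The whole of this argument is in Section~\ref{core}.

In $\C^n$, one more differentiation contradicts completeness (Section~\ref{euclid}). In $\C P^n$, Theorem~\ref{key} applied to the cone over $M$ says that $M$ has parallel second fundamental form (Section~\ref{proj}). Such submanifolds are known to be the required orbits, and the Appendix contains a direct proof.

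\medskip

Passing to the cone and using the highest weight orbit of the holonomy group are ideas of \cite{CDO}. The lemmas of Section~\ref{prelim} are essentially known; we prove them and indicate their origin. Apart from textbook facts on submanifolds, Lie groups and symmetric spaces, we quote only a theorem of Heintze and Olmos \cite{HO}, which serves to identify the rank.

\section{Preliminaries}\label{prelim}

Submanifolds are connected, immersed and complex, of positive dimension and codimension. As in \cite{CDO}, irreducible means not locally an extrinsic product. All objects are real analytic; in particular, open subsets of a full submanifold are full.

\subsection{Notation}

Hermitian products are linear in the first variable. Let $M\subset\C^n$, with tangent space $T$ and normal space $N$ at a given point. The second fundamental form $\alpha$ is complex bilinear. Put $\alpha_X=\alpha(X,\cdot):T\to N$. The shape operator $A_uX=\alpha_X^*u$ is linear in $u$ and antilinear in $X$, and
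\begin{equation}\label{shape}
\la A_uX,Y\ra=\la u,\alpha(X,Y)\ra=\la A_uY,X\ra .
\end{equation}
The Gauss and Ricci equations read
\begin{equation}\label{GR}
R(X,Y)=\alpha_X^*\alpha_Y-\alpha_Y^*\alpha_X,\qquad R^\perp(X,Y)=\alpha_X\alpha_Y^*-\alpha_Y\alpha_X^* .
\end{equation}
By the Codazzi equation, $C=\nabla\alpha$ is totally symmetric, and hence complex trilinear. Put $C_{X,Y}=C(X,Y,\cdot):T\to N$.

The \textit{nullity} is $\Delta=\{X\in T:\alpha_X=0\}$. Its orthogonal complement $H\subset T$ is spanned by the images of the maps $\alpha_X^*$.

\subsection{The holonomy algebra}

Let $\Phi\subset U(N)$ be the restricted normal holonomy group. The full group has countably many components, so it is transitive on the unit sphere exactly when $\Phi$ is. Let $\g\subset\mathrm{End}(N)$ be the complex span of the Lie algebra of $\Phi$. It is closed under adjoints, and it defines a parallel subbundle of $\mathrm{End}(N)$.

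\begin{lemma}\label{ing}
For all $X,Y,W\in T$, the operators $\alpha_X\alpha_W^*$ and $C_{X,Y}\alpha_W^*$ belong to $\g$.
\end{lemma}

\begin{proof}
The first is the part of $R^\perp(X,W)\in\g$ that is complex linear in $X$. Its covariant derivative in the direction $Y$ is $C_{X,Y}\alpha_W^*+\alpha_XC_{W,Y}^*\in\g$. Now take the part that is complex linear in $Y$.
\end{proof}

Irreducibility of representations is always meant over $\C$. The next lemma is due to Di Scala \cite{DS}; we use Calabi's polarization argument \cite{Ca}.

\begin{lemma}\label{split}
If $M\subset\C^n$ is full and $\Phi$ is reducible, there is a non-trivial orthogonal splitting $\C^n=W_1\oplus W_2$ such that $T=(T\cap W_1)\oplus(T\cap W_2)$ on an open subset of $M$. In particular, $M$ is not irreducible.
\end{lemma}

\begin{proof}
Locally, $N=N_1\oplus N_2$ with non-zero orthogonal parallel subbundles $N_i$. If $u$ is a section of $N_i$, then $du(X)=\nabla^\perp_Xu-A_uX$, and the last term is antilinear in $X$. So $\partial u$ takes values in $N_i$, and $N_i$ has local frames that are antiholomorphic as maps to $\C^n$. Let $u$ and $v$ be members of such frames of $N_1$ and $N_2$. The function $\la u(x),v(y)\ra$ is antiholomorphic in $x$, holomorphic in $y$, and zero for $x=y$. Hence it is identically zero. Take for $W_1$ the span of the spaces $N_1(x)$, and put $W_2=W_1^\perp$. Then $N_i\subset W_i$, so $T$ splits, and $M$ is locally the product of its projections to $W_1$ and $W_2$. Neither projection is a point, since $M$ is full.
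\end{proof}

The Lie algebra of an irreducible connected Lie subgroup of a unitary group is the sum of a semisimple ideal and a centre consisting of scalars. Such a group is therefore compact, and it contains the unit scalars if its Lie algebra has an element with non-zero trace. The following lemma is a case of the results of \cite{O,AD}, and its proof uses the tensor of \cite{O} and the averaging of \cite{S}.

\begin{lemma}\label{unitary}
Let $M\subset\C^n$ be full, with $\Phi$ irreducible. Then $\Phi$ is compact and contains the unit scalars. If $\Phi$ is transitive on the unit sphere, then $\Phi=U(N)$.
\end{lemma}

\begin{proof}
Work at a point where $\alpha\ne0$. The first claim follows from $R^\perp(iX,X)=2i\alpha_X\alpha_X^*$. For $u,v\in N$ and an orthonormal basis $e_j$ of $T$, put
$$Q(u,v)=\sum_j\alpha_{A_uA_ve_j}\alpha_{e_j}^*\in\g .$$
By \eqref{shape}, $\la Q(u,v)w,z\ra=\tr(A_wA_zA_uA_v)$. This expression is bilinear and symmetric in $u,w$, and conjugate bilinear and symmetric in $v,z$. For $u=v=w=z$ it is non-negative and not identically zero. The average $\bar Q$ of $Q$ over $\Phi$ has the same properties and still takes values in $\g$. If $\Phi$ is transitive, then $\la\bar Q(u,u)u,u\ra=2c|u|^4$ with $c>0$, and polarization gives $\bar Q(u,v)w=c(\la u,v\ra w+\la w,v\ra u)$. So $\g$ contains all operators of rank one.
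\end{proof}

\subsection{Nullity and completeness}

Let $M^\circ$ be the dense open set where $\dim\Delta$ is minimal. On $M^\circ$ the distribution $\Delta$ is integrable, its leaves are open subsets of affine subspaces, and $T$ is constant along them. For a section $\nu$ of $\Delta$, define $B_\nu:H\to H$ by $B_\nu X=-(\nabla_X\nu)_H$. Differentiating $\alpha(\nu,Y)=0$ gives
\begin{equation}\label{B}
C(\nu,X,Y)=\alpha(B_\nu X,Y),\qquad X\in H,\ Y\in T .
\end{equation}
Thus $B_\nu X$ is a complex bilinear tensor in $\nu$ and $X$.

\begin{lemma}\label{nil}
Let $x\in M^\circ$ and $\nu\in\Delta_x$. Suppose that the line $t\mapsto x+t\nu$ lifts to an analytic map $c:\C\to M$ with $c(0)=x$. Then $B_\nu$ is nilpotent. If $M$ is complete, the lift always exists.
\end{lemma}

\begin{proof}
Extend $\nu$ to a section of $\Delta$. For small $t$, the map $y\mapsto y+t\nu(y)$ sends a neighbourhood of $x$ into $M$ and leaves the Gauss map $y\mapsto T_y$ unchanged. The derivative of the Gauss map in the direction $X$ is $\alpha_X$, so the chain rule gives
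$$\alpha_{c(t)}(X-tB_\nu X,Y)=\alpha_x(X,Y),\qquad X\in H_x,\ Y\in T_x .$$
By analyticity, $T_{c(t)}=T_x$ and this identity hold for all $t\in\C$. If $B_\nu X=\lambda X$ with $\lambda\neq0$, then $t=1/\lambda$ gives $\alpha_X=0$, so $X=0$. For the last claim take $c(t)=\exp_x(t\nu)$, which equals $x+t\nu$ for small $t$ and hence for all $t$.
\end{proof}

\subsection{Cones}

For $M\subset\C P^n$, let $\widetilde M\subset\C^{n+1}\setminus\{0\}$ be the cone over $M$. The position vector $p$ lies in the nullity of $\widetilde M$, and $B_p=-\Id$. The next lemma is Abe's theorem \cite{A}; see also \cite{DO}.

\begin{lemma}\label{abe}
If $M\subset\C P^n$ is full and complete, then $\Delta=\C p$ on $\widetilde M^\circ$.
\end{lemma}

\begin{proof}
Suppose that $\Delta_p\neq\C p$, and let $\nu\in\Delta_p\setminus\C p$. The line $p+\C\nu$ avoids the origin and projects into a projective line $\ell$, a piece of which is totally geodesic in $M$. A locally defined affine map from a simply connected analytic Riemannian manifold to a complete one extends globally \cite[Ch.~VI, Theorem~6.1]{KN}. So all of $\ell$ lifts to $M$, and Lemma~\ref{nil} gives $\tr B_\nu=0$. These vectors $\nu$ span $\Delta_p$, so $\tr B_p=0$. Hence $H=0$ and $\widetilde M$ is totally geodesic, contrary to fullness.
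\end{proof}

\begin{lemma}[cf.\ \cite{AD,CDO}]\label{cone}
If $M\subset\C P^n$ is full and complete, then $M$ and $\widetilde M$ have the same restricted normal holonomy group, and this group is irreducible.
\end{lemma}

\begin{proof}
Suppose that the group of $\widetilde M$ is reducible, and write $p=p_1+p_2$ according to Lemma~\ref{split}. On an open set, the fields $p_i$ and their Euclidean derivatives are tangent to $\widetilde M$, so $p_i\in\Delta=\C p$. Then $p\in W_1\cup W_2$ on an open set, contrary to fullness.

The normal bundle $N$ of $\widetilde M$ descends to $M$. The normal bundle of $M$ is $L^*\otimes N$ with the product connection, where $L$ is the tautological line bundle. Hence the two holonomy algebras agree modulo scalars, and both are irreducible. At a unit vector $p$, the curvatures $R^\perp(iX,X)$ of $\widetilde M$ and $M$ are $2i\alpha_X\alpha_X^*$ and $2i(\alpha_X\alpha_X^*+|X|^2\Id)$. Both can have non-zero trace, so both algebras contain $i\,\Id$ and they coincide.
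\end{proof}

\section{The derivative of the second fundamental form}\label{core}

\begin{assumption}
In this section $M\subset\C^n$ is full, not necessarily complete, and $\Phi$ is irreducible but not transitive on the unit sphere. We work at a fixed point of $M$.
\end{assumption}

\subsection{The highest weight cone}

The $\Phi$-orbit of a highest weight line is a compact complex submanifold of the projective space $P(N)$. Let $S\subset N\setminus\{0\}$ be the cone over it, so that $T_\xi S=\g\xi$ for $\xi\in S$. By irreducibility, $S$ spans $N$. Since $\Phi$ contains the unit scalars and is not transitive, the orbit is not all of $P(N)$. In particular $\dim N\ge2$, and the orbit is not a point. So Lemma~\ref{abe} applies to it, and by homogeneity \textit{the nullity of $S$ at every $\xi\in S$ is $\C\xi$}.

\begin{lemma}\label{alg}
Let $\xi\in S$, and let $y\in\g$ satisfy $yN\subset\g\xi$.
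\begin{enumerate}
\item[(i)] We have $y\xi\in\C\xi$.
\item[(ii)] If $yN\subset\C\xi$, then $y=0$.
\item[(iii)] If $y$ is Hermitian positive semidefinite and $y\xi=0$, then $y=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The linear vector field $v\mapsto yv$ is tangent to $S$. Its derivative in a direction $w\in T_\xi S$ is $yw$, which lies in $T_\xi S$ by hypothesis. So $y\xi$ is in the nullity of $S$ at $\xi$.

(ii) If $y\neq0$, the vectors $\eta\in S$ with $y\eta\neq0$ form a non-empty open subset of $S$. For such $\eta$ we have $yN=\C\xi=\C y\eta\subset\g\eta$, and (i), applied at $\eta$, gives $\eta\in\C\xi$. This is impossible, as $\dim S\geq2$.

(iii) The algebra $\g$ is spanned by elements $z$ with $[y,z]=cz$, $c\in\R$. Such a $z$ maps the $\lambda$-eigenspace of $y$ into the $(\lambda+c)$-eigenspace. If $c\leq0$, it follows that $z\xi\in\ker y$. If $c>0$, then $zN\subset yN\subset\g\xi$, and (i) gives $z\xi\in\C\xi\subset\ker y$. Therefore $yN\subset\g\xi\subset\ker y$, so $y=0$.
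\end{proof}

\subsection{Vanishing on the complement of the nullity}

For $\xi\in S$ put
$$E=A_\xi T,\qquad F=H\cap\ker A_\xi .$$
By \eqref{shape}, $H=E\oplus F$ is an orthogonal splitting into complex subspaces.

\begin{lemma}\label{EF}
For every $\xi\in S$:
\begin{enumerate}
\item[(i)] $\alpha(E,E)\subset\C\xi$ and $C(E,E,H)=0$;
\item[(ii)] $C(F,T,T)\perp\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in N$ and $X,Y,W\in T$, Lemma~\ref{ing} gives
\begin{equation}\label{gu}
\alpha(X,A_uW)=\alpha_X\alpha_W^*u\in\g u,\qquad C(X,Y,A_uW)=C_{X,Y}\alpha_W^*u\in\g u .
\end{equation}

(i) Taking $u=\xi$, we see that $\alpha(E,T)$ and $C(E,T,T)$ lie in $\g\xi$. So for $X\in E$ the elements $\alpha_X\alpha_W^*$ and $C_{X,Y}\alpha_W^*$ of $\g$ have image in $\g\xi$. By Lemma~\ref{alg}(i) they send $\xi$ into $\C\xi$. This says that $\alpha(E,E)$ and $C(E,T,E)$ lie in $\C\xi$. Hence, for $X,Y\in E$, the image of $C_{X,Y}\alpha_W^*$ lies in $\C\xi$, and this operator is zero by Lemma~\ref{alg}(ii). The images of the maps $\alpha_W^*$ span $H$, so $C(E,E,H)=0$.

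(ii) Let $F'\subset H$ be spanned by the vectors $A_uW$ with $u\perp\g\xi$ and $W\in T$. For such $u$ we have $\g u\perp\xi$, because $\g^*=\g$. By \eqref{gu}, both $\alpha(F',T)$ and $C(F',T,T)$ are orthogonal to $\xi$. In particular $F'\subset F$, and it remains to prove equality. Let $X\in F$ be orthogonal to $F'$. By \eqref{shape}, the image of $\alpha_X$ lies in $\g\xi$. Moreover $\alpha_X^*\xi=A_\xi X=0$. Lemma~\ref{alg}(iii) gives $\alpha_X\alpha_X^*=0$, so $X\in\Delta\cap H=0$.
\end{proof}

\begin{theorem}\label{key}
If a full submanifold of $\C^n$ has irreducible and non-transitive restricted normal holonomy, then $C(H,H,H)=0$ at every point.
\end{theorem}

\begin{proof}
Since $H=E\oplus F$ and $C$ is symmetric, Lemma~\ref{EF} shows that $C(H,H,H)$ is orthogonal to each $\xi\in S$. These vectors span $N$.
\end{proof}

\section{Complete submanifolds of $\C^n$}\label{euclid}

\begin{proof}[Proof of Theorem~\ref{cn}]
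By Lemma~\ref{split}, $\Phi$ is irreducible. By Lemma~\ref{unitary}, it suffices to show that $\Phi$ is transitive. Suppose that it is not, so that Section~\ref{core} applies.

Work at a point of $M^\circ$. Let $\nu_j$ be an orthonormal basis of $\Delta$, possibly empty, and put $B_j=B_{\nu_j}$. We claim that, for $X,Y,U,W\in H$,
\begin{equation}\label{second}
\sum_{\mathrm{cyc}}\alpha\bigl(X,\alpha_W^*\alpha(Y,U)\bigr)=\sum_{\mathrm{cyc}}\sum_j\la X,B_jW\ra\,C(\nu_j,Y,U),
\end{equation}
where the cyclic sums are over $X,Y,U$. Extend $X,Y,U$ to sections of $H$ and differentiate $C(X,Y,U)=0$ in the direction $W$. By Theorem~\ref{key}, only the $\Delta$-components of $\nabla_WX$, $\nabla_WY$, $\nabla_WU$ contribute. Since $\la\nabla_WX,\nu_j\ra=\la X,B_jW\ra$, the right side of \eqref{second} equals $-(\nabla_WC)(X,Y,U)$, and it is antilinear in $W$. On the other hand,
\begin{multline*}
(\nabla_WC)(X,Y,U)-(\nabla_XC)(W,Y,U)\\
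=R^\perp(W,X)\alpha(Y,U)-\alpha(R(W,X)Y,U)-\alpha(Y,R(W,X)U).
\end{multline*}
The term $(\nabla_XC)(W,Y,U)$ is linear in $W$. Taking the parts antilinear in $W$ and using \eqref{GR}, we obtain \eqref{second}.

As $\alpha\neq0$ and $S$ spans $N$, there is $\xi\in S$ with $A_\xi\ne0$. This operator is real symmetric and anticommutes with $i$, so $A_\xi X=\lambda X$ for some $\lambda>0$ and $0\neq X\in E$. In \eqref{second} take $Y=X$ and $W=U\in F$, and form the product with $\xi$. Since $\alpha(F,T)$ and $C(F,T,T)$ are orthogonal to $\xi$, what remains is
\begin{equation}\label{last}
2\lambda\,|\alpha(X,U)|^2=\sum_j\la U,B_jU\ra\,\la C(\nu_j,X,X),\xi\ra .
\end{equation}
Each $B_j$ preserves $F$, by \eqref{B} and Lemma~\ref{EF}(ii), and is nilpotent, by Lemma~\ref{nil}. So its trace on $F$ is zero. Summing \eqref{last} over an orthonormal basis of $F$ gives $\alpha(X,F)=0$. By Lemma~\ref{EF}(i), the image of $\alpha_X$ is then contained in $\C\xi$. Lemma~\ref{alg}(ii) gives $\alpha_X\alpha_X^*=0$, which contradicts $\alpha_X^*\xi=\lambda X\neq0$.
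\end{proof}

\section{Complete submanifolds of $\C P^n$}\label{proj}

\begin{proof}[Proof of Theorem~\ref{cp}]
By Lemma~\ref{cone}, the restricted normal holonomy group of $M$ is irreducible and equals that of $\widetilde M$. By Lemma~\ref{unitary}, it is transitive if and only if it is $U(k)$.

Assume (1). By Lemma~\ref{abe}, $H=T\cap p^\perp$ on $\widetilde M^\circ$. Theorem~\ref{key} and continuity show that $C$ vanishes on $T\cap p^\perp$ at every point of $\widetilde M$. In other words, $M$ has parallel second fundamental form. By Theorem~\ref{parallel} of the Appendix, $M$ is the complex orbit of the isotropy group $K$ of an irreducible Hermitian symmetric space.

It remains to show that such an orbit has non-transitive normal holonomy exactly when the rank $r$ of the symmetric space is at least $3$. For a unit vector $p\in\widetilde M$ we have $\widetilde M=\R^+\cdot Kp$. The normal space of the real submanifold $Kp\subset\C^{n+1}$ is $\R p\oplus N$, and the position vector is a parallel normal field. So $\widetilde M$ and $Kp$ have the same normal holonomy on $N$.

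The theorem of Heintze and Olmos \cite{HO} states that the normal holonomy of a full orbit $Kp$ of the isotropy representation of a semisimple symmetric space acts as the slice representation of $K_p$. Now $K$ has cohomogeneity $r$ on $\C^{n+1}$, so by the slice theorem $K_p$ has cohomogeneity $r$ on $\R p\oplus N$. Thus the normal holonomy has cohomogeneity $r-1$ on $N\neq0$. It is transitive on the sphere if $r=2$, and not transitive if $r\geq3$.
\end{proof}

\section{Further comments}

Theorem~\ref{key} is local. In the proof that $M\subset\C P^n$ has parallel second fundamental form, the completeness of $M$ enters only through Lemma~\ref{abe}. So the same conclusion holds for every full submanifold with non-transitive normal holonomy and zero nullity at some point. For the local structure of submanifolds with nullity, which is not needed here, see \cite{CDO,DV}.

\medskip

Lemma~\ref{EF}(i) has a model in the theory of prolongations. For fixed $X$, the symmetric map $(u,v,w)\mapsto C(A_uX,A_vX,A_wX)$ belongs to the second prolongation of $\g$, by Lemma~\ref{ing}. The vanishing of this prolongation for irreducible non-transitive algebras goes back to \'E.~Cartan. Hwang and Mok \cite{HM} proved it for the linear automorphism algebra of the cone over any smooth, full, non-linear projective variety. These results suggested our argument, although we do not use them.

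\section*{Appendix}

The following theorem is due to Nakagawa and Takagi \cite{NT} and Takeuchi \cite{Ta}; see also \cite{CD}. We give a proof without case distinctions. Its first step is the standard argument for parallel submanifolds \cite{F,St}, and its last step is Cartan's construction of a symmetric space from a curvature tensor.

\begin{theorem}\label{parallel}
Let $M\subset\C P^n$ be full and complete. Suppose that $C$ vanishes on $T\cap p^\perp$ at every $p\in\widetilde M$. Then $M$ is the complex orbit of the projectivized isotropy representation of an irreducible Hermitian symmetric space.
\end{theorem}

\begin{proof}
Put $V=\C^{n+1}$ and $H=T\cap p^\perp$, so that $V=\C p\oplus H\oplus N$ at each unit vector $p\in\widetilde M$. Let $h$ act on these summands as $2,1,0$. For $X\in H$ define
$$a_Xp=X,\qquad a_X|_H=\alpha_X|_H,\qquad a_X|_N=0,\qquad m_X=a_X-a_X^* .$$

\textit{Homogeneity.} Let $\gamma$ be the horizontal lift to the unit sphere of a geodesic of $M$, with $\gamma(0)=p$ and $\gamma'(0)=X$. Define $\tau_t\in U(V)$ by $\tau_tp=\gamma(t)$ and by parallel transport in the bundles $H$ and $N$. The Gauss and Weingarten formulae give $\tau_t'=m_{\gamma'(t)}\tau_t$. We have $\gamma'(t)=\tau_tX$, and by hypothesis $\tau_t$ carries $\alpha_p$ to $\alpha_{\gamma(t)}$. Hence $m_{\gamma'(t)}=\tau_tm_X\tau_t^{-1}$ and $\tau_t=\exp(tm_X)$. By completeness, the image of $M$ is $\{[\exp(m_X)p]:X\in H\}$.

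This description involves only the triple $(p,H,\alpha_p)$, and holds for every choice of $p$. So a unitary map carrying one such triple to another preserves the image of $M$. This applies to $\exp(tm_X)$. It also applies to $\exp(ith)$, because $\alpha_{\lambda p}=\lambda^{-1}\alpha_p$.

Fix $p$, and let $K$ be the connected Lie group generated by these one-parameter groups and the unit scalars. It is transitive on the image of $M$. Since $\C p$ is an eigenspace of $h$, the vector $p$ lies in any given $K$-invariant subspace or in its orthogonal complement. By fullness, $K$ is irreducible, hence compact. So the image of $M$ is the complex orbit of $K$. This orbit is simply connected and is covered by $M$, so it equals $M$.

\smallskip

\textit{An invariant product.} Let $\fk$ be the Lie algebra of $K$. Write its complexification as $\fl=\C\,\Id\oplus\fs_1\oplus\dots\oplus\fs_m$ with simple ideals $\fs_j$, and denote the components of $x\in\fl$ by $x_0,\dots,x_m$. We have $h,a_X\in\fl$. Each $x\in\fl$ is tangent to $\widetilde M$, so $xp\in T$ and $xY-\alpha(xp,Y)\in T$ for $Y\in T$. It follows that $\ad h$ has only the eigenvalues $-1,0,1$ on $\fl$, and that its $(-1)$-eigenspace consists of the $a_X$.

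This grading is non-trivial on each $\fs_j$. Otherwise $\fs_j$ would preserve $\C p$, hence annihilate $p$, and hence annihilate $V$. As for any such grading of a simple Lie algebra, the centre of the degree zero part of $\fs_j$ is then spanned by the grading element $h_j$.

Define $\mu\in\fl$ by $\tr(x\mu^*)=\la xp,p\ra$ for all $x\in\fl$. It is the orthogonal projection to $\fl$ of the projector onto $\C p$, so it commutes with the centralizer of $h$ in $\fl$. Thus $\mu_j=c_jh_j$ for all $j$, with $c_0=1/\tr h>0$. For $j\geq1$, choose $0\neq a_X\in\fs_j$ and put $y=[a_X^*,a_X]$. Then $\tr(y\mu^*)=|X|^2$ and $\tr(yh)=\tr(a_X^*a_X)$, so $c_j>0$. Therefore $(x,y)=\sum_jc_j\tr(x_jy_j^*)$ is a $K$-invariant Hermitian product on $\fl$, and
$$(x,h)=\la xp,p\ra\qquad\text{for all }x\in\fl .$$

\textit{The symmetric space.} For $u,v\in V$, define $D(u,v)\in\fl$ by $(x,D(u,v))=\la xv,u\ra$. Then $D$ is sesquilinear, $D(u,v)^*=D(v,u)$, and
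$$[x,D(u,v)]=D(xu,v)-D(u,x^*v).$$
We get $D(p,p)=h$ and $D(X,p)=[a_X,h]=a_X$ for $X\in H$. Also $D(u,p)=0$ for $u\in N$, since $\fl p\subset T$. These three formulae show that
$$D(u,v)w=D(w,v)u\qquad\text{for all }u,w\in V$$
when $v=p$. The vectors $v$ with this property form a $K$-invariant subspace, so the identity holds for all $v$.

Consequently the $K$-equivariant map $\rho(u,v)=D(u,v)-D(v,u)\in\fk$ satisfies the first Bianchi identity. Its values span $\fk$, since $(x,\rho(u,v))=2\,\mathrm{Re}\la xv,u\ra$ for $x\in\fk$. The brackets $[x,u]=xu$ and $[u,v]=\rho(u,v)$ thus make $\fk\oplus V$ an irreducible orthogonal symmetric Lie algebra with $[V,V]=\fk$. So $K$ acts on $V$ as the isotropy group of an irreducible symmetric space, which is Hermitian because $K$ contains the unit scalars.
\end{proof}

\end{document}
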